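\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title[Hopf duality for KHAs]{Hopf duality for K-theoretic Hall algebras of arbitrary quivers with potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Nil}{\mathfrak{N}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gr}{\mathrm{Gr}}

\begin{document}

\begin{abstract}
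P\u adurariu proved that the extended K-theoretic Hall algebra (KHA) of a symmetric quiver with potential is a bialgebra if a K\"unneth assumption holds, and he found a non-degenerate Hopf pairing for tripled quivers. We show that in topological K-theory, over the field of equivariant parameters, every quiver with potential and every torus give two bialgebras with a Hopf pairing which is non-degenerate on the Hall algebras. Their Drinfeld double acts on the K-theory of framed moduli spaces. For Grothendieck groups of matrix factorizations, we remove the symmetry assumption, construct the pairing for all potentials, and show that without the K\"unneth assumption there may be no bialgebra structure at all.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hall algebras of quivers with potential}
Let $Q=(I,E)$ be a finite quiver, not necessarily symmetric, with a potential $W$. Let $T$ be a torus, possibly trivial, which scales each arrow $\varepsilon$ by a character $q_\varepsilon$ and preserves $W$. Write $\KK$ for the integral representation ring of $T$ and $\FF$ for its fraction field. For $d\in\mathbb N^I$, we have the stack of representations $\X(d)=R(d)/G(d)$, its coarse space $M(d)$, and the function $f=\mathrm{Tr}\,W$.

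Following a suggestion of Kontsevich--Soibelman \cite{KS}, P\u adurariu \cite{P1} defined the KHA of $(Q,W)$ as $\bigoplus_d K_0(\MF_T(\X(d),f))$ with the product $m=p_*q^*$. Here
\[\X(a)\times\X(b)\xleftarrow{\ q\ }\mathcal E(a,b)\xrightarrow{\ p\ }\X(a+b)\]
send an exact sequence $0\to A\to V\to B\to 0$ to $(A,B)$ and to $V$.

In \cite{P2} he asked whether the KHA is half of a quantum group. He constructed a bialgebra extension when $Q$ is symmetric and a K\"unneth assumption holds, and a non-degenerate Hopf pairing for tripled quivers and large tori. We show that the answer is negative in general for the Grothendieck group, and positive for all $(Q,W,T)$ in topological K-theory.

\subsection{The two halves}
We use four theories, defined in Section \ref{s2}. The groups $\K^+_\alg(d)$ are those above. The groups
\[\K^+_\tp(d)=K^*_{T\times G(d)}\big(R(d),\{\mathrm{Re}\,f<-r\}\big),\qquad r\gg0,\]
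are the analogue in topological K-theory of the rapid decay cohomology used in \cite{KS}. For other uses of topological K-theory in this subject, see \cite{PT}. The negative halves $\K^-_\alg$ and $\K^-_\tp$ are defined by dual conditions, which include a bound on supports in $M(d)$.

For any of these theories $\K$, let $\K(d_1,\dots,d_l)$ be the group of $\X(d_1)\times\dots\times\X(d_l)$, with the sum of the potentials and the diagonal action of $T$. For a commutative $\KK$-algebra $k$, a subscript $k$ means $-\otimes_\KK k$. The Hall algebra is $H=\bigoplus_d\K(d)_k$. We say that $\K$ is \emph{K\"unneth over $k$} if the external products
\[\K(a)_k\otimes_k\K(b)_k\to\K(a,b)_k\]
are isomorphisms. This is the form in which the assumption of \cite{P2} is used there. We call a prime $\p\subset\KK$ \emph{good} if all $\K^\pm_\tp(d)_\p$ are flat over $\KK_\p$. The zero ideal, with residue field $\FF$, is always good.

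\subsection{The coproduct and the extended algebra}
Let $\Phi_{a,b}:\K(a+b)\to\K(a,b)$ be the pullback along the direct sum map, and let $\zeta(A,B)$ be the Euler class of the virtual normal bundle of $p$. Put
\[\delta_{a,b}(x)=\Phi_{a,b}(x)/\zeta(A,B),\]
expanded for $|A|\ll|B|$. Adjoining Cartan currents $h_i^\pm(u)$ to $H$ and to $H^\op$ gives algebras $\bA^\geq$ and $\bA^\leq$, and $\delta$ gives coproducts $\Delta$ on them. Up to conventions, the formulas are those of \cite{P2}, with one change: we let the leading power of $u$ in $h_i^\pm(u)$ vary. This absorbs the pole of the structure function at infinity. Bialgebras are understood with the completions of Section \ref{s3}, and with Koszul signs in the topological theories.

\begin{thm}\label{thm1}
Let $(Q,W,T)$ be arbitrary.

(a) If one of the four theories is K\"unneth over $k$, then its algebras $\bA^\geq$ and $\bA^\leq$ are bialgebras over $k$.

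(b) The theories $\K^\pm_\tp$ are K\"unneth over $\FF$, and more generally over every $\KK_\p$-algebra with $\p$ good.

(c) Let $Q$ be the Jordan quiver with loop $\omega$, let $W=\omega^2$, $T=1$, and $k=\mathbb Q$. The Hall algebra of $\K^+_\alg$ has no bialgebra structure graded by dimension. Neither has $\bA^\geq$, if the coproduct is to extend that of the Cartan part.
\end{thm}

The compatibility of $m$ and $\delta$ behind part (a) is close to Liu's \cite{L}, who obtained vertex bialgebras for quivers with potential under a K\"unneth assumption. For cohomological versions, see \cite{D,JKL}. Zhou--Zhu \cite{ZZ} proved the integral K\"unneth formula for preprojective stacks and gave a potential for which it fails. Part (c) shows that such a failure cannot always be repaired by choosing another coproduct.

\subsection{The Hopf pairing}
Now form $H^+$ and $\bA^\geq$ from $\K^+$, and $H^-$ and $\bA^\leq$ from $\K^-$. The product of $x\in\K^+(d)$ and $y\in\K^-(d)$ has an Euler characteristic $(x,y)$ on the stack $\X(d)$. It lies in $\KK$ in the topological case and in $\FF$ in the algebraic case, where we take $k=\FF$.

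\begin{thm}\label{thm2}
Let $(Q,W,T)$ be arbitrary.

(a) If $\K^+$ and $\K^-$ are K\"unneth over $k$, then $(\,,\,)$ extends to a pairing $\bA^\geq\otimes\bA^\leq\to k$ such that
\[(xx',y)=(x\otimes x',\Delta^\op(y)),\qquad (x,yy')=(\Delta(x),y\otimes y').\]

(b) In the topological case, the pairing of $H^+$ with $H^-$ is non-degenerate on both sides over $\FF$, and over the residue field of every good prime.

(c) In the algebraic case, assume that $\K^+_\alg$ is K\"unneth over $\FF$, that $W$ is homogeneous of nonzero degree for some grading of the arrows, and that the arrows act by zero on every $T$-fixed finite-dimensional simple module of the Jacobi algebra. Then $H^-\cong H^+$, and their pairing is non-degenerate on both sides.
\end{thm}

\begin{cor}\label{cor}
Let $(Q,W,T)$ be arbitrary and use the topological theories over $\FF$. Then $(H^+,\delta)$ and $(H^{-,\op},\delta)$ have antipodes with values in separated completions. The Drinfeld double $\bA=\bA^\geq\otimes\bA^\leq$ exists, and its product needs no completion. For every framing of $(Q,W)$, the Hall action of $H^+$ on the K-theory of the moduli spaces of framed stable representations extends to $\bA$.
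\end{cor}

The tripled quivers and tori of \cite[Theorem 1.2]{P2} satisfy the hypotheses of Theorem \ref{thm2}(c). The proof in \cite{P2} relies on Negu\c t's spherical generation theorem \cite{N1}, which we do not use. A proof by adjunction, and an extension of framed representations to the double, were both asked for in \cite{P2}.

Negu\c t \cite{N2} constructed non-degenerate pairings for shuffle algebras of arbitrary quivers. For preprojective algebras, the nilpotent KHA appears as a negative half in Zhu's work \cite{Z}. The Euler pairing on critical K-theory, and its relation to decompositions of the diagonal, is discussed in \cite[Subsection 7.5]{CTZ}. Actions of quantum loop groups and of Yangians on framed critical theories are constructed in \cite{VV,COZZ}. We do not claim non-degeneracy on the Cartan parts, which fails already for the Jordan quiver with $T=1$.

\subsection{Plan of the paper}
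Section \ref{s2} sets up the theories and the Euler characteristic. Section \ref{s3} proves parts (a) and (b) of Theorem \ref{thm1}. Section \ref{s4} proves Theorem \ref{thm2} and Corollary \ref{cor}. It closes with examples, one of which gives Theorem \ref{thm1}(c).

\section{Preliminaries}\label{s2}

\subsection{Notations}
Everything is over $\mathbb C$ and $T$-equivariant. We write $\mathrm{Rep}(G)$ for the representation ring of $T\times G$, and $\eu(\mathcal V)=\sum_l(-1)^l\Lambda^l\mathcal V^\vee$. The letters $A,B,V$ denote tautological $I$-graded bundles and also their multisets of K-theoretic Chern roots. Put
\[\zeta_{ij}(u)=\frac{\prod_{\varepsilon:i\to j}(1-u/q_\varepsilon)}{(1-u)^{\delta_{ij}}},\qquad
\zeta(A,B)=\prod_{i,j}\prod_{z\in A_i,\,z'\in B_j}\zeta_{ij}(z/z'),\]
and $\tau(A,B)=\zeta(A,B)/\zeta(B,A)$. Thus
\[\zeta(A,B)=\frac{\eu\big(\bigoplus_{\varepsilon:i\to j}q_\varepsilon\Hom(A_i,B_j)\big)}{\eu\big(\bigoplus_i\Hom(A_i,B_i)\big)}.\]
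The scalars of $G(a)$ define the \emph{$A$-weight}. In the numerator and in the denominator, the components of lowest and of highest $A$-weight are units.

A \emph{space} is a quotient stack $Y$ of a smooth quasi-projective variety by a linear group, together with a map $\pi$ to a product $M$ of varieties $M(d)$. The function $f$ on $Y$ is pulled back from $M$. The direct sum maps $M(a)\times M(b)\to M(a+b)$ are finite \cite{MR}, so composing $\pi$ with them does not change the groups below. The map $\pi$ of $\mathcal E(a,b)$ factors through $q$.

\subsection{Matrix factorizations}\label{algdef}
Let $\MF_T(Y,f)$ be the absolute derived category of coherent factorizations \cite{EP}, and let $\K^+_\alg(Y)$ be its Grothendieck group. Call a closed $T$-stable subset $Z\subset M$ \emph{small} if $Z^T\subset\{0\}$. Let $\K^-_\alg(Y)$ be the Grothendieck group of the objects of $\MF_T(Y,-f)$ which vanish outside $\pi^{-1}(Z)$ for some small $Z$. Put $\K^0_\alg(Y)=\varinjlim_Z G_0(\pi^{-1}Z)$, over small $Z$.

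If $Z$ is small, there are $T$-eigenfunctions on $M$ with nontrivial characters and no common zero on $Z\setminus\{0\}$. By the localization sequence,
\begin{equation}\label{small}
\K^0_\alg(Y)_\FF=G_0(\pi^{-1}(0))_\FF.
\end{equation}
The tensor product of factorizations of $f$ and $-f$ is a $2$-periodic complex. Taking $[\mathcal H^0]-[\mathcal H^1]$ defines a product $\K^+_\alg\times\K^-_\alg\to\K^0_\alg$.

\subsection{Topological K-theory}
Let $\varphi=\mathrm{Re}\,f$. Choose a proper real polynomial $\rho:M\to[0,\infty)$ which is invariant under the compact part of $T$, is homogeneous under rescaling of all arrows, and vanishes only at $0$. Consider the pairs
\[P^+_r=(Y,\{\varphi<-r\}),\qquad P^0_n=(Y,\{\rho>n\}),\]
\[P^-_{r,n}=\big(\{\varphi>-r\},\{\varphi>-r,\ \rho>n\}\big).\]
Define $\K^\bullet_\tp(Y)$ as the $\Z/2$-graded K-theory of $P^\bullet$, equivariant for a maximal compact subgroup, where $n\gg r\gg0$. Any proper invariant semialgebraic function may replace $\rho$. On a product we use $\max(\rho,\rho')$.

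\begin{prop}\label{TS}
(a) For $n\gg r\gg0$, changing $r$ and $n$ induces isomorphisms. The groups $\K^\bullet_\tp(Y)$ are finitely generated over the representation ring of the acting group.

(b) For $n\gg r\gg0$, the inclusions
\[P^+_{2r}(Y\times Y')\subset P^+_r(Y)\times P^+_r(Y'),\qquad P^-_{r,n}(Y)\times P^-_{r,n}(Y')\subset P^-_{2r,n}(Y\times Y')\]
induce isomorphisms in equivariant K-theory.
\end{prop}

\begin{proof}
Semialgebraic pairs with a compact group action have the homotopy type of finite equivariant CW pairs \cite{PS}. This gives finite generation. By the equivariant Whitehead theorem, a map of such pairs is a stable equivalence if it is an isomorphism on the integral cohomology of all fixed pairs. There are finitely many fixed loci up to translation. So it suffices to treat ordinary cohomology of varieties.

The complex $\mathcal F=R\pi_*\Z$ on $M$ is semialgebraically constructible. We use duality and the K\"unneth formula for such complexes \cite{S}. The cohomology of $P^+_r$ is computed by $R\Gamma(M,\{\varphi<-r\};\mathcal F)$. Let $j:U\to M$ be open and semialgebraic. For $n\gg0$, the cohomology of $(\pi^{-1}U,\pi^{-1}U\cap\{\rho>n\})$ is computed by $R\Gamma_c(M,Rj_*j^*\mathcal F)$, which is dual to $R\Gamma(M,M\setminus U;\mathbb D\mathcal F)$.

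For both signs, we are thus reduced to the cohomology of a constructible complex relative to a sublevel set $O$, either $\{\varphi<-r\}$ or $\{\varphi\leq-r\}$. By Hardt's theorem, some set $\{\varphi\leq-r_0\}$ is a product over $(-\infty,-r_0]$, compatibly with a stratification adapted to the complex. This proves (a).

For (b), put $O_1=O\times M'$ and $O_2=M\times O'$, and let $O''$ be the sublevel set of $\varphi+\varphi'$ at $-2r$. We must compare $O''$ with $O_1\cup O_2$. We have $O_1\cap O_2\subset O''\subset O_1\cup O_2$. Lowering $\varphi$ by $\max(0,\varphi'+r)$ in the product structure shows that $O''\cap O_1\subset O_1$ is a stratified homotopy equivalence. The same holds for $O_2$. The Mayer--Vietoris sequence finishes the proof.
\end{proof}

Part (b) defines external products. To multiply $x\in\K^+_\tp(Y)$ by $y\in\K^-_\tp(Y)$, represent them on $P^+_{r-1}$ and $P^-_{r,n}$. Their product is supported on $\{\varphi\geq1-r,\ \rho\leq n\}$. This set is closed in $Y$, so excision gives $xy\in\K^0_\tp(Y)$.

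\subsection{Formal properties}
All the theories $\K^+,\K^-,\K^0$ have the following properties.
\begin{enumerate}
\item[(K1)] There are pullbacks, projective pushforwards, external products, and an action of vector bundles. The projection formula and transverse base change hold. The product $\K^+\times\K^-\to\K^0$ commutes with pullbacks and external products and satisfies the projection formula.
\item[(K2)] Let $\iota:Z\to Y$ and $Y'\to Y$ be closed embeddings of spaces with smooth intersection $\iota':Z'\to Y'$. Then
\[(\iota_*v)|_{Y'}=\iota'_*\big(\eu(N_{Z/Y}/N_{Z'/Y'})\,v|_{Z'}\big).\]
\item[(K3)] A central torus which acts trivially grades $\K(Y)$ by weights.
\end{enumerate}
These are standard in topological K-theory. For factorizations, two points need comment. The class $[\mathcal H^0]-[\mathcal H^1]$ commutes with pullback and pushforward by the hypercohomology spectral sequences, which are finite. For (K2), let $F$ be locally free on $Z$. Take a finite resolution of $\iota_*F$ by locally free factorizations and restrict it to $Y'$. The cohomology objects of this complex of factorizations are $F\otimes\mathcal Tor_l(\mathcal O_Z,\mathcal O_{Y'})$, and the Tor sheaves are the exterior powers of the dual excess bundle.

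Associativity of $m$ follows from (K1) as in \cite{KS,P1}. We write $x*x'=m(x\boxtimes x')$. The map $m:\K(a,b)\to\K(a+b)$ is linear over $\mathrm{Rep}(G(a+b))$ and preserves the total weight.

\subsection{The Euler characteristic}
Let $\Nil(d)=\pi^{-1}(0)\subset\X(d)$ be the stack of nilpotent representations. Its coarse space is a point, so invariant global sections define
\[\textstyle\int:G_0(\Nil(d))\to\KK.\]
The same applies to products of the stacks $\X(d)$.

We use a theorem of \v Spenko--Van den Bergh \cite[Theorem 1.5.1]{SV} in the following form. Every finite set of irreducible representations of $G(d)$ is contained in a finite set whose direct sum $U$ has the property that
\begin{equation}\label{Lambda}
\Lambda=\mathrm{End}_{G(d)}(U\otimes\mathcal O_{R(d)})\quad\text{has finite global dimension.}
\end{equation}
The algebra $\Lambda$ is finite over $\mathcal O(M(d))$. It is graded by polynomial degree, with semisimple part $\Lambda_0=\mathrm{End}_{G(d)}(U)$ in degree zero.

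\begin{prop}\label{nil}
(a) $\K^0_\tp(d)\cong G_0(\Nil(d))$, compatibly with $m$, and this module is free over $\KK$. The same holds for products.

(b) For $v\in G_0(\Nil(a)\times\Nil(b))$ we have $\int m(v)=\int v/\zeta(B,A)$, expanded for $|B|\ll|A|$.

(c) If $v\in G_0(\Nil(d))_k$ and $\int gv=0$ for all $g\in\mathrm{Rep}(G(d))$, then $v=0$.
\end{prop}

\begin{proof}
(a) Since $\rho$ is homogeneous, $\K^0_\tp(d)$ is K-theory with supports in $\Nil(d)$. Stratify $\Nil(d)$ by the dimension vectors of the layers of the radical filtration. Each layer after the first is a quotient of a sum of twists of components of the previous one. So, up to vector bundles and unipotent groups, each stratum is a tower of Grassmann bundles over the classifying stack of the first layer. Its algebraic and even topological K-groups therefore agree and are free, and its odd group vanishes. The localization sequences give the same for $\Nil(d)$. The comparison map commutes with the operations in $m$, see \cite{T1} and \cite[Chapter 5]{CG}.

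(b) Let $\mathcal V=\bigoplus_{\varepsilon:i\to j}q_\varepsilon\Hom(B_i,A_j)$ and $\mathfrak u=\bigoplus_i\Hom(B_i,A_i)$. The fibre of $q$ is the quotient of $\mathcal V$ by the unipotent group with Lie algebra $\mathfrak u$. So $q_*\mathcal O$ has class $\mathrm{Sym}(\mathcal V^\vee)\,\eu(\mathfrak u)=1/\zeta(B,A)$. Apply the projection formula. Only the component of $A$-weight zero contributes, so the sum is finite.

(c) Let $F$ be a coherent sheaf on $\Nil(d)$. Choose $U$ as in \eqref{Lambda} so large that $F$ has a finite resolution by summands of sums of $T$-twists of $U\otimes\mathcal O$. Put $F_U=\Hom_{G(d)}(U,F)$. Then $F\cong F_U\otimes^L_\Lambda(U\otimes\mathcal O)$. The $\Lambda$-module $F_U$ is finite-dimensional and supported at $0\in M(d)$. Hence its composition factors are $T$-twists of the simple $\Lambda_0$-modules $L_\Gamma$, indexed by the irreducible summands $\Gamma\subset U$. The multiplicity of $L_\Gamma$ is $\int\Gamma^\vee[F]\in\KK$. By \eqref{Lambda}, the complex $L_\Gamma\otimes^L_\Lambda(U\otimes\mathcal O)$ is bounded, and it is supported on $\Nil(d)$. If $\ell_\Gamma$ is its class, then
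\[[F]=\sum_\Gamma\Big(\int\Gamma^\vee[F]\Big)\,\ell_\Gamma\quad\text{in }G_0(\Nil(d)).\]
One $U$ works for all the sheaves occurring in $v$, and the claim follows.
\end{proof}

\section{The product-coproduct compatibility}\label{s3}

\subsection{The restriction of a product}
For modules graded by weight, the completed tensor product consists of the series with finitely many total weights whose weights in the first factor are bounded below. For more factors, we require all initial partial sums of the weights to be bounded below. We complete $\K(d_1,\dots,d_l)$ in the same way. In this section, the variables of earlier factors are small in all expansions.

The next formula holds over $\KK$ with no K\"unneth assumption, also in the presence of further factors $\X(d)$.

\begin{prop}\label{mackey}
Let $a+b=c_1+c_2$ and $v\in\K(a,b)$. Then
\[\Phi_{c_1,c_2}\,m(v)=\sum(m\boxtimes m)\Big(\zeta(A_1,B_2)\,\zeta(A_2,B_1)\,\sigma(\Phi_{a_1,a_2}\boxtimes\Phi_{b_1,b_2})(v)\Big).\]
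The sum is over $a=a_1+a_2$ and $b=b_1+b_2$ with $a_s+b_s=c_s$, and $\sigma$ exchanges the two middle factors. After multiplication by
\[\theta=\eu\Big(\bigoplus_i\Hom(V_{1,i},V_{2,i})\oplus\Hom(V_{2,i},V_{1,i})\Big),\]
where $V_s$ is the tautological bundle of $\X(c_s)$, the formula holds without completion.
\end{prop}

\begin{proof}
Let $R=R(a+b)$, and let $\Gr$ be the Grassmannian of graded subspaces $A\subset V_1\oplus V_2$ of dimension $a$. Let $\iota:Z\to R\times\Gr$ be the locus where $A$ is a subrepresentation. Its normal bundle is $\mathcal N=\bigoplus_{\varepsilon:i\to j} q_\varepsilon\Hom(A_i,B_j)$. Let $\lambda$ be the group of scalars of $V_1$, so that $R^\lambda=R(c_1)\times R(c_2)$. By base change, $\Phi m(v)$ is the pushforward to $R^\lambda$ of $(\iota_*q^*v)|_{R^\lambda\times\Gr}$.

The components $F=\Gr(a_1,V_1)\times\Gr(a_2,V_2)$ of $\Gr^\lambda$ correspond to the terms of the sum. Their normal bundles are
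\[N_F=\bigoplus_i\Hom(A_{1,i},B_{2,i})\oplus\Hom(A_{2,i},B_{1,i}),\]
and $\theta/\eu(N_F)$ is the Euler class of a bundle on $F$. In the equivariant K-theory of $\Gr$,
\[\theta=\sum_F i_{F*}\big(\theta/\eu(N_F)\big),\]
because the two sides agree at the fixed points of a maximal torus. By the projection formula, $\theta\,\Phi m(v)$ is the sum of the pushforwards of the classes $(\theta/\eu(N_F))\,(\iota_*q^*v)|_{R^\lambda\times F}$.

The intersection $Z\cap(R^\lambda\times F)$ is a component of $Z^\lambda$, so it is smooth. It is the product of the varieties $Z$ for $(a_1,b_1)$ and $(a_2,b_2)$. The excess bundle is the $\lambda$-moving part of $\mathcal N$, and its Euler class divided by $\eu(N_F)$ is $\zeta(A_1,B_2)\zeta(A_2,B_1)$. The restriction of $q^*v$ is $(q\times q)^*\sigma(\Phi\boxtimes\Phi)(v)$. So (K2) gives the formula multiplied by $\theta$. Finally, $\theta$ is invertible in the completion.
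\end{proof}

Divide by $\zeta(V_1,V_2)$, which restricts to $\zeta(A_1,A_2)\zeta(B_1,B_2)\zeta(A_1,B_2)\zeta(B_1,A_2)$. We obtain
\begin{equation}\label{braided}
\delta\,m(v)=\sum(m\boxtimes m)\big(\tau(A_2,B_1)\,\sigma(\delta\boxtimes\delta)(v)\big).
\end{equation}

\begin{prop}\label{multi}
If $\K$ is K\"unneth over $k$, then $\bigotimes_{s=1}^l\K(d_s)_k\to\K(d_1,\dots,d_l)_k$ is injective for all $l$.
\end{prop}

\begin{proof}
Use induction on $l\geq2$. View an element $v$ of the kernel in $\K(d_1,d_2)_k\otimes\bigotimes_{s>2}\K(d_s)_k$. By induction, $(m\otimes1)(\det(A)^nv)=0$ for all $n$. Apply $\theta\,\Phi_{d_1,d_2}$ and Proposition \ref{mackey}. The weights of the term $a_1$ in the first factor differ from $n|a_1|$ by a bounded amount. For large $n$, the term $a_1=d_1$ must therefore vanish by itself. Thus $\theta\,\zeta(A,B)v=0$. The lowest component of $\theta\,\zeta(A,B)$ is a unit, so $v=0$.
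\end{proof}

\subsection{The extensions of the Hall algebra}
Let $\mathbf n$ be the matrix with entries $n_{ij}=\#\{\varepsilon:i\to j\}-\delta_{ij}$. At $u=\infty$,
\[\tau_{ij}(u):=\frac{\zeta_{ij}(u)}{\zeta_{ji}(u^{-1})}=c_{ij}\,u^{n_{ij}}\,\bar\tau_{ij}(u),\qquad c_{ij}\in\KK^\times,\quad\bar\tau_{ij}\in1+u^{-1}\KK[\![u^{-1}]\!].\]
Define commutative algebras
\[\bC^\pm=\bigoplus_{\mu\in\Z^I}k\big[\kappa_i,\kappa_i^{-1},h_{i,l}\mid i\in I,\ l\geq1\big]\,1_\mu,\]
where the $1_\mu$ are orthogonal idempotents. As in Lusztig's modified quantum groups, the unit is the formal sum $\sum1_\mu$. Formulas and completions are understood after multiplication by an idempotent in each tensor factor. Put
\[\bar h_i^\pm(u)=1+\sum_{l\geq1}h_{i,l}u^{\mp l},\qquad h_i^\pm(u)=\sum_\mu u^{\mu_i}\kappa_i\bar h_i^\pm(u)1_\mu,\qquad h^\pm(V)=\prod_i\prod_{z\in V_i}h_i^\pm(z).\]
Grade $\bC^\pm$ so that $h^\pm_i(u)$ has weight $0$ when $u$ has weight $1$. Let $\kappa_i$ and $\bar h^\pm_i(u)$ be group-like, and put $\Delta(1_\mu)=\sum_\nu1_\nu\otimes1_{\mu-\nu}$ and $\epsilon(1_\mu)=\delta_{\mu,0}$. Then $\bC^\pm$ are cocommutative Hopf algebras and $h^\pm(V)$ is group-like.

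The polynomial rings in the $h_{i,l}$ have a unique Hopf pairing with $(\bar h_i^+(u),\bar h_j^-(z))=\bar\tau_{ij}(u/z)$. For such polynomials $g,g'$, extend it by
\[(\kappa^\alpha g1_\mu,\kappa^\beta g'1_\nu)=\delta_{\mu,\mathbf n\beta}\ \delta_{\nu,-\mathbf n^t\alpha}\ (g,g')\prod_{i,j}c_{ij}^{\alpha_i\beta_j}.\]
This is a Hopf pairing $\bC^+\otimes\bC^-\to k$ of weight zero, and $(h_i^+(u),h_j^-(z))=\tau_{ij}(u/z)$.

Let $\gamma\in\bC^+$ act on $x\in\K(d)_k$ by $\gamma\triangleright x=(\gamma,h^-(V))\,x$. Let $\gamma\in\bC^-$ act by $\gamma\triangleright x=(h^+(V),\gamma)\,x$. The coefficients lie in $\mathrm{Rep}(G(d))_k$. Since $h^\pm(V)$ is group-like and multiplicative in $V$, the algebras $H$ and $H^\op$ are module algebras. Define the smash products
\[\bA^\geq=H\rtimes\bC^+,\qquad\bA^\leq=H^\op\rtimes\bC^-,\]
with $\gamma x=(\gamma_1\triangleright x)\gamma_2$ in Sweedler notation. Explicitly, if $u$ is viewed as a root at the vertex $i$, then
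\begin{equation}\label{rel}
h_i^+(u)\,x=\big(\tau(u,V)x\big)\,h_i^+(u),\qquad h_i^-(u)\,y=\big(\tau(V,u)y\big)\,h_i^-(u).
\end{equation}
We write $\circ$ for the product of $H^\op$.

\subsection{The coproduct and the counit}
Assume that $\K$ is K\"unneth over $k$. Write $\delta(x)=\sum_{a,b}\delta_{a,b}(x)=x_1\otimes x_2$, and let $V_s$ be the tautological bundle acting on $x_s$. Define
\begin{align*}
\Delta(x\gamma)&=x_1h^+(V_2)\gamma_1\otimes x_2\gamma_2&&\text{on }\bA^\geq,\\
\Delta(y\gamma)&=y_1\gamma_1\otimes y_2h^-(V_1)\gamma_2&&\text{on }\bA^\leq.
\end{align*}
The counit extends that of $\bC^\pm$ by zero in nonzero dimension.

\subsection{Proof of Theorem \ref{thm1}, parts (a) and (b)}
(a) The counit axioms are clear. Both threefold coproducts of $x\in H\subset\bA^\geq$ map to
\begin{equation}\label{iterated}
\frac{\Phi_{d_1,d_2,d_3}(x)}{\zeta(V_1,V_2)\zeta(V_1,V_3)\zeta(V_2,V_3)}\,\big(h^+(V_2)h^+(V_3)\otimes h^+(V_3)\otimes1\big).
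\end{equation}
So $\Delta$ is coassociative by Proposition \ref{multi}. The same formula with more factors shows that all iterated coproducts lie in the completions defined above. For $\bA^\leq$, the Cartan factor is $1\otimes h^-(V_1)\otimes h^-(V_1)h^-(V_2)$.

Let $x,x'\in H$ have tautological bundles $A,B$. Moving $h^+(A_2)$ past $x_1'$ by \eqref{rel} gives
\[\Delta(x)\Delta(x')=(m\otimes m)\big(\tau(A_2,B_1)\,x_1\otimes x'_1\otimes x_2\otimes x'_2\big)\,\big(h^+(A_2\oplus B_2)\otimes1\big).\]
By \eqref{braided}, this is $\Delta(x*x')$. In $\bA^\leq$, let $y,y'$ have tautological bundles $B,A$. In the product $\Delta(y)\Delta(y')$ we move $h^-(B_1)$ past $y_2'$. This again produces $\tau(A_2,B_1)$, so \eqref{braided} gives $\Delta(y\circ y')$.

Finally, $\delta(gx)=g(V_1\oplus V_2)\,\delta(x)$ for $g\in\mathrm{Rep}(G(d))$, so $\delta(\gamma\triangleright x)=(\gamma_1\triangleright x_1)\otimes(\gamma_2\triangleright x_2)$. Since $\bC^\pm$ is commutative and cocommutative, it follows that $\Delta(\gamma)\Delta(x)=\Delta(\gamma_1\triangleright x)\Delta(\gamma_2)$. Thus $\Delta$ is an algebra map.

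(b) Let $\Gamma$ be a compact connected Lie group with torsion-free fundamental group. The Hodgkin--Snaith--McLeod theorem \cite{Mc} gives, for finite $\Gamma$-CW pairs, a convergent spectral sequence
\[\mathrm{Tor}^{K^0_\Gamma(\mathrm{pt})}\big(K^*_\Gamma(P),K^*_\Gamma(P')\big)\Rightarrow K^*_\Gamma(P\times P').\]
Apply it to the compact form of $T\times G(a)\times G(b)$ and to the pairs defining $\K^\pm_\tp(a)$ and $\K^\pm_\tp(b)$. The group $G(b)$ acts trivially on the first pair and $G(a)$ on the second. So the initial term is $\mathrm{Tor}^\KK(\K^\pm_\tp(a),\K^\pm_\tp(b))$. By Proposition \ref{TS}(b), the abutment is $\K^\pm_\tp(a,b)$. The higher Tor groups vanish at a good prime. \qed

\section{The Hopf pairing}\label{s4}

\subsection{The pairing and the proof of Theorem \ref{thm2}(a)}
For $x\in\K^+(d)$ and $y\in\K^-(d)$ put $(x,y)=\int xy$, using \eqref{small} or Proposition \ref{nil}(a). Different dimension vectors are orthogonal. The pairing has weight zero, and $(gx,y)=(x,gy)$ for $g\in\mathrm{Rep}(G(d))$.

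Let $v\in\K^\pm(a,b)$ and $y\in\K^\mp(a+b)$. The projection formula gives $m(v)\,y=p_*(q^*v\cdot p^*y)$. On $\K^0$ the map $q^*$ is bijective, and its inverse is the restriction to split extensions. Hence
\begin{equation}\label{proj}
m(v)\,y=m\big(v\cdot\Phi_{a,b}(y)\big).
\end{equation}
By Proposition \ref{nil}(b), the integral of \eqref{proj} is $\int v\cdot\Phi_{a,b}(y)/\zeta(B,A)$, expanded for $|B|\ll|A|$. The second factor is $\delta_{b,a}(y)$ with its two factors exchanged. Therefore
\begin{equation}\label{adj}
(x*x',y)=(x\otimes x',\delta^\op(y)),\qquad(x,y\circ y')=(\delta(x),y\otimes y').
\end{equation}

Extend the pairing by $(x\gamma,y\gamma')=(x,y)(\gamma,\gamma')$. We check the two identities of the theorem using \eqref{adj} and the definition of $\triangleright$, omitting Koszul signs. For the elements $x\gamma$, $x'\gamma'$, $y\gamma''$, both sides of the first identity equal
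\[(x,y_2)\,(\gamma_1\triangleright x',y_1)\,(\gamma_2\gamma',\gamma'').\]
For the elements $x\gamma$, $y\gamma'$, $y'\gamma''$, both sides of the second equal
\[(x_1,y)\,(x_2,\gamma'_1\triangleright y')\,(\gamma,\gamma'_2\gamma'').\]
This proves Theorem \ref{thm2}(a). \qed

\subsection{Framed representations}\label{framed}
In this subsection $\K=\K^\pm_\tp$. A \emph{framing} of $(Q,W)$ consists of a new vertex $\infty$, any arrows incident to it, characters of $T$ for these arrows, and an invariant potential restricting to $W$. Let $\X'(d)$ be the quotient by $G(d)$ of the space of representations of dimension $d$ on $Q$ and $1$ at $\infty$. Let $j:N(d)\to\X'(d)$ be the open locus of stable representations, meaning those generated by the line at $\infty$. By geometric invariant theory, $N(d)$ is a smooth variety, projective over the coarse space of $\X'(d)$.

The next proposition uses the argument of Atiyah--Bott \cite{AB}. Its cohomological version for zero potential is due to Franzen \cite{F}.

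\begin{prop}\label{kirwan}
The map $j^*:\K(\X'(d))\to\K(N(d))$ is surjective. Its kernel is the sum of the images of $m:\K(\X'(a)\times\X(b))\to\K(\X'(d))$ for $b\neq0$. If $\K(\X'(d))_\p$ is flat over $\KK_\p$, so is $\K(N(d))_\p$.
\end{prop}

\begin{proof}
Let $S_a$ be the locus where the line at $\infty$ generates a subrepresentation of dimension $a$ on $Q$, and put $b=d-a$. The set $Y_l=\bigcup_{|a|\geq l}S_a$ is open. If $|a|=l$, then over $Y_l$ the map $p$ is a closed embedding of $q^{-1}(N(a)\times\X(b))$ with image $S_a$. Thus $\K(S_a)=\K(N(a)\times\X(b))$.

The normal bundle of $S_a$ has $B$-weight one. So its Euler class is $1$ plus terms of negative $B$-weight. Multiplication by this class is injective, even after tensoring with any $\KK$-module. By the self-intersection formula, the Gysin sequences break up into exact sequences
\[0\to\bigoplus_{|a|=l}\K(S_a)\to\K(Y_l)\to\K(Y_{l+1})\to0\]
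which stay exact after any such tensoring. This proves surjectivity and the statement on flatness.

The same argument with an extra factor $\X(b)$ shows that every class on $S_a$ extends to $\X'(a)\times\X(b)$. So a class which vanishes on $Y_{l+1}$ can be made to vanish on $Y_l$ by subtracting images of $m$ with $|a|=l$. Descending induction on $l$ shows that these images span the kernel of $j^*$. They lie in the kernel because $p$ misses $N(d)$ when $b\neq0$.
\end{proof}

An $I$-graded representation $L$ of $T$ defines a framing with all new arrows starting at $\infty$. Then $\X'(d)$ is the vector bundle $\Hom(L,V)$ over $\X(d)$, so $\K(\X'(d))=\K(d)$. By Proposition \ref{kirwan} and (K2),
\begin{equation}\label{ker}
\ker j^*=\sum_{b\neq0}m\big(\eu(\Hom(L,B))\,\K(a,b)\big).
\end{equation}
In cohomology, such framed spaces approximate $\X(d)$ for reasons of degree \cite{DM}. In K-theory we use the following substitute.

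\begin{prop}\label{detect}
Let the $\KK$-algebra $k$ be a field, and let $0\neq x\in\K(d)_k$. Then $j^*x\neq0$ in $\K(N(d))_k$ for some $L$.
\end{prop}

\begin{proof}
Let $z_s$ be the coordinates of the diagonal torus $T(d)\subset G(d)$. We first find characters $\chi_s$ of $T$ such that the annihilator of $x$ lies in the maximal ideal $\mathfrak m\subset\mathrm{Rep}(G(d))_k$ of the point $z_s=\chi_s$.

Let $P$ be the pair in $R(d)$ which defines $\K(d)$. Put $\Omega=K^*_{T\times T(d)}(P)_k$. It is a finitely generated $k[z_s^{\pm1}]$-module, and it contains $\K(d)_k$ as a direct summand over $\mathrm{Rep}(G(d))_k$. Let $\q$ be a minimal prime over the annihilator of $x$ in $k[z_s^{\pm1}]$. It is an associated prime of $\Omega$.

Join the indices $s$ and $s'$ if some weight $q_\varepsilon z_{s'}/z_s$ of $R(d)$ is congruent to $1$ modulo $\q$. Let $S\subset T(d)$ be the subtorus on which the coordinates in each connected component of this graph agree. A point of $R(d)\setminus R(d)^S$ has a nonzero coordinate whose weight $\alpha$ involves two different components. Then $1-\alpha\notin\q$, and $1-\alpha$ kills the equivariant K-theory of the orbit of this point. So restriction to $P^S$ is an isomorphism after localization at the preimage of $\q$ in $\KK[z_s^{\pm1}]$. Consequently $\q$ is an associated prime of
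\[K^*_{T\times T(d)}(P^S)_k\cong K^*_{T\times(T(d)/S)}(P^S)_k\otimes_kk[S],\]
where $k[S]$ is the Laurent polynomial ring of $S$. The associated primes of such a module are extended from the ring of $T(d)/S$ over $k$. This ring is generated by the ratios $z_s/z_{s'}$ within components. Choose a spanning tree in each component. Along the trees we find characters $\chi_s$ of $T$ such that all these ratios satisfy $z_s/z_{s'}\equiv\chi_s/\chi_{s'}$ modulo $\q$. These relations generate a maximal ideal of the ring of $T(d)/S$, hence they generate $\q$. So $\q$ vanishes at $z_s=\chi_s$, as required.

By Krull's intersection theorem, $x\notin\mathfrak m^l\K(d)_k$ for some $l$. Let $L^0_i$ be the sum of the $\chi_s$ over the indices $s$ at the vertex $i$. The ring $\mathrm{Rep}(G(a)\times G(b))_k$ is finite over $\mathrm{Rep}(G(d))_k$. At each of its points over $\mathfrak m$, every root of $B_i$ is one of the characters of $L_i^0$. So for $b\neq0$ the class $\eu(\Hom(L^0,B))$ vanishes at all these points, and a large power of it lies in the ideal generated by $\mathfrak m^l$. Take $L=(L^0)^{\oplus n}$ with $n\gg0$. By \eqref{ker} and the linearity of $m$, the kernel of $j^*$ on $\K(d)_k$ lies in $\mathfrak m^l\K(d)_k$.
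\end{proof}

\subsection{Proof of Theorem \ref{thm2}(b)}
Let $k$ be the residue field of a good prime $\p$, and let $0\neq x\in\K^+_\tp(d)_k$. Choose $L$ as in Proposition \ref{detect} and put $N=N(d)$.

The function $\rho$ is proper on $N$. For $n\gg r\gg0$, the set $N_0=\{\varphi\geq-r,\ \rho\leq n\}$ is therefore a compact manifold with corners. Its faces are $\partial_1=\{\varphi=-r\}$ and $\partial_2=\{\rho=n\}$. The groups $\K^+_\tp(N)$, $\K^-_\tp(N)$ and $\K^0_\tp(N)$ are the K-groups of $N_0$ relative to $\partial_1$, $\partial_2$ and $\partial_1\cup\partial_2$.

By equivariant Atiyah duality \cite[III.4--5]{LMS}, the pairs $(N_0,\partial_1)$ and $(N_0,\partial_2)$ are Spanier--Whitehead dual, up to a twist by the complex tangent bundle. The Thom isomorphism removes this twist. So there is a diagonal class in the K-theory of their product, such that contraction with it by the pairing $\int_Nx'y'$ is the identity of both $\K^+_\tp(N)$ and $\K^-_\tp(N)$.

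By Proposition \ref{kirwan}, these two modules are flat at $\p$. By the spectral sequence of \cite{Mc}, the diagonal class is then a finite sum $\sum_sy_s\boxtimes x_s$ over $\KK_\p$. Thus
\[0\neq j^*x=\sum_s\pm\Big(\int_Nj^*x\cdot y_s\Big)x_s,\]
and $j^*x\cdot y_s\neq0$ in $\K^0_\tp(N)_k$ for some $s$. By Proposition \ref{kirwan}, $y_s=j^*y$ with $y\in\K^-_\tp(d)_k$. Then $j^*(xy)\neq0$, so $xy\neq0$ in $G_0(\Nil(d))_k$. By Proposition \ref{nil}(c), $(x,gy)=\int gxy\neq0$ for some $g\in\mathrm{Rep}(G(d))$. The same argument applies with the signs $+$ and $-$ exchanged. \qed

\subsection{Proof of Theorem \ref{thm2}(c)}
The critical points of $f$ on $\X=\X(d)$ are the modules over the Jacobi algebra. Since $T$ is connected, the simple summands of a $T$-fixed semisimple module are $T$-fixed. So the image $Z\subset M(d)$ of the critical locus is small. Every factorization vanishes off the critical locus, so the support condition in $\K^-_\alg(d)$ is automatic. The same holds for products. A rescaling of the arrows takes $W$ to $-W$. Hence $H^-\cong H^+$, and the K\"unneth isomorphism holds for either sign of $f$ on each factor.

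Let $x\in\K^+_\alg(d)_\FF$ be nonzero. Clearing denominators, we may assume that $x=[F]$ with $F$ locally free. Tensor $F$ with the Koszul complex of the eigenfunctions attached to $Z$ in Subsection \ref{algdef}. This multiplies $x$ by a nonzero scalar, so we may assume that $F$ vanishes off $\Nil(d)$. Choose $U$ as in \eqref{Lambda} such that the terms of $F$ are summands of sums of $T$-twists of $U\otimes\mathcal O$.

For a locally free factorization $\mathcal G$ of $f\otimes1-1\otimes f$ on $\X\times\X$, put
\[\mathcal G(F)=\mathrm{pr}_{1*}(\mathcal G\otimes\mathrm{pr}_2^*F).\]
This is a quasi-coherent factorization of $f$ whose terms are coherent on $\X\times M(d)$. A power of the ideal of $0\in M(d)$ acts on $F$ by null-homotopic maps. So $F$ is a summand of its tensor product with the Koszul complex on generators of this power. The corresponding Koszul homologies of $\mathcal G(F)$ are coherent factorizations on $\X$. Hence $\mathcal G(F)$ lies in the idempotent completion of $\MF_T(\X,f)$. The assignment $\mathcal G\mapsto[\mathcal G(F)]$ is additive, and it sends $\mathcal G_1\boxtimes\mathcal G_2$ to $(x,[\mathcal G_2])\,[\mathcal G_1]$.

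The graded algebra $\Lambda\otimes\Lambda^\op$ has finite global dimension, because its degree zero part has finite projective dimension. View the bimodule $\Lambda$ as a factorization of $f\otimes1-1\otimes f$ with zero differential. It has a finite resolution by factorizations with finitely generated projective terms. Totalize this resolution and transport it to $\X\times\X$ by $U\otimes\mathcal O$. We obtain a factorization $\mathcal D$ with
\[\mathcal D(F)\cong\Hom_{G(d)}(U,F)\otimes_\Lambda(U\otimes\mathcal O)\cong F.\]

By the K\"unneth isomorphism, $[\mathcal D]=\sum_sx_s\boxtimes y_s$ over $\FF$. Thus $x=\sum_s(x,y_s)x_s$ in the Grothendieck group of the idempotent completion, tensored with $\FF$. This group contains $\K^+_\alg(d)_\FF$ by \cite{T2}. So some $(x,y_s)$ is nonzero. Exchanging $f$ and $-f$ gives the other side. \qed

\subsection{Proof of Corollary \ref{cor}}
\subsubsection{The antipode}
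In $H^+$ or $H^{-,\op}$, let $\mathcal I_n$ be the span of the products of two elements of nonzero dimension, the first of weight at least $n$. Complete each component of fixed dimension and weight along the $\mathcal I_n$.

We claim that this completion is separated. Let $x$ lie in such a component and in all $\mathcal I_n$, and let $y$ be in the other half. By \eqref{proj}, for every $n$ the class $xy$ is a sum of classes $m(v)$. Here $v$ has $A$-weight at most $-n$ if $x\in H^{-,\op}$, and at least $n$ if $x\in H^+$. In the first case, Proposition \ref{nil}(b) gives $\int gxy=0$ for every $g$, so $xy=0$ by Proposition \ref{nil}(c). The second case reduces to the first by Grothendieck duality on $G_0(\Nil(d))$, since $m(v)^\vee=\pm m(\mathcal L\,v^\vee)$ for a line bundle $\mathcal L$ depending only on $(a,b)$. By Theorem \ref{thm2}(b), $x=0$.

Put $S(1)=1$. For $x$ of dimension $d\neq0$, use Takeuchi's formula
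\[S(x)=\sum_{l\geq1}(-1)^l\sum_{d_1+\dots+d_l=d,\ d_s\neq0}m\big(\delta_{d_1,\dots,d_l}(x)\big).\]
For each $n$, all but finitely many terms have a proper initial partial sum of weights at least $n$, so the series converges. The sums $S(x_1)x_2$ and $x_1S(x_2)$ converge for the same reason, and they telescope to zero.

\subsubsection{The double}
The pairing of Theorem \ref{thm2}(a) has a convolution inverse $(\,,\,)^{-1}$. On the Cartan parts it is given by the antipode of $\bC^+$. In general it is given by a geometric series, which terminates in each dimension. The Doi--Takeuchi construction \cite{DT} makes $\bA=\bA^\geq\otimes\bA^\leq$ a bialgebra, with the tensor product coproduct and
\begin{equation}\label{double}
(x\otimes y)(x'\otimes y')=(x'_1,y_1)^{-1}\ xx'_2\otimes y_2y'\ (x'_3,y_3).
\end{equation}
Here the indices refer to $\Delta$.

That construction uses only the bialgebra and pairing identities, so we must check that its sums are finite. In each of them, we take iterated coproducts of finitely many fixed elements, pair some slots, and multiply in the others. Fix the weight and the idempotents of each output slot. If there is only one output slot, the bounds that follow leave finitely many choices for them.

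The exponents of the $\kappa_i$ in every slot range over a finite set. In a paired slot they determine the idempotents, by the formula for the Cartan pairing. So finitely many idempotents contribute. A paired slot has total weight zero. Hence each initial partial sum of weights, added over all the elements, is fixed. For each element separately it is bounded below, by \eqref{iterated}. So finitely many weights contribute, as required.

\subsubsection{Framed representations}
Apply the above to a framed quiver with potential, which need not be symmetric. In its double, let $\mathbf D_l$ be the span of the elements $x\otimes y$ in which $x$ has dimension $l$ at $\infty$ and $y$ has dimension $0$ there. By \eqref{double}, $\mathbf D_0$ is an algebra and $\mathbf D_1$ is a bimodule over it. Let $\mathbf M$ be the part of the framed Hall algebra with dimension $1$ at $\infty$. Then $\mathbf D_1=\mathbf M\otimes_{H^+}\mathbf D_0$. Tensoring on the right with the counit gives a left $\mathbf D_0$-module
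\[\mathbf D_1\otimes_{\mathbf D_0}\FF=\mathbf M/(\mathbf M*H^+_{>0}).\]
The algebra $\bA$ acts on it, after summing over the $\infty$-components of the idempotents. The subalgebra $H^+$ acts by the Hall product. By \eqref{double}, the action commutes with multiplication by the tautological line bundle $z_\infty$. The quotient by $z_\infty-1$ is $\bigoplus_d\K^+_\tp(N(d))_\FF$, by Proposition \ref{kirwan}. \qed

\subsection{Examples}
\subsubsection{}
Let $W=0$. Then $\K^+_\tp(d)=\mathrm{Rep}(G(d))$ and $\K^-_\tp(d)=G_0(\Nil(d))$. By Proposition \ref{nil}(a), every prime is good. So the shuffle algebra and the nilpotent KHA of any quiver are paired non-degenerately for all values of the parameters and in every characteristic.

\subsubsection{}
Let $(Q,W)$ be a tripled quiver, with a torus as in \cite[Theorem 1.2]{P2}. The sum of the added loops is central in the Jacobi algebra and has a nontrivial character. So it acts by zero on a $T$-fixed simple module. A cocharacter of $T$ scales all the other arrows with positive weight, so they act by zero too. The K\"unneth property over $\FF$ is known \cite{P2,L}. Thus Theorem \ref{thm2}(c) applies.

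\subsubsection{Proof of Theorem \ref{thm1}(c)}
Here $\zeta=1$, so $\bC^+$ is central in $\bA^\geq$. A bialgebra structure on $\bA^\geq$ as in the statement would descend to the quotient $H$ by the augmentation ideal of $\bC^+$. So it suffices to treat $H$.

We have $K_0(\MF(\mathbb C,\omega^2))=\Z/2$, so $H$ vanishes in dimension one. For $\sum\omega_s^2$ on $\mathbb C^2$ and on $\mathbb C^4$, the Grothendieck group is $\Z$. The generators are $\xi=(\omega_1+\sqrt{-1}\,\omega_2,\ \omega_1-\sqrt{-1}\,\omega_2)$ and $\xi\boxtimes\xi$. Exchanging $\omega_1$ and $\omega_2$ takes $\xi$ to its shift. So the symmetric groups act on these generators by the sign character.

Let $x=m(z_1\xi)\in\K^+_\alg(2)$. By Proposition \ref{mackey},
\[\Phi_{1,1}(x)=(z_1-z_2)\xi\neq0,\qquad\Phi_{1,1,1,1}(x*x)=\sum_{\sigma\in\mathfrak S_4}\mathrm{sgn}(\sigma)\,\sigma(z_1z_3)\ \xi\boxtimes\xi=0.\]

The map $\Phi_{1,1,1,1}$ is injective. Indeed, restriction from $GL_4$ to its diagonal torus is split injective. Write $\mathfrak{gl}_4=\mathfrak t\oplus\mathfrak n\oplus\mathfrak n^-$. By equivariant Kn\"orrer periodicity \cite{H}, pulling back from $\mathfrak t$ to $\mathfrak t\oplus\mathfrak n$ and pushing forward to $\mathfrak{gl}_4$ is an equivalence. Its composition with restriction to $\mathfrak t$ is multiplication by $\eu(\mathfrak n^-)$ on $\Z[z_s^{\pm1}]$, which is injective.

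Thus $x\neq0$ in $H$ and $x*x=0$. For any graded coproduct, completed or not, $x$ is primitive, because $H$ vanishes in dimension one. Then the $(2,2)$-component of $\Delta(x)^2$ is $2\,x\otimes x\neq0$, a contradiction. \qed

The topological theory supplies the missing classes: here $\K^+_\tp(1)$ is a free $\Z[z^{\pm1}]$-module of rank one in odd degree.

\begin{thebibliography}{COZZ}
\bibitem[AB]{AB} M. Atiyah, R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London A 308 (1983).
\bibitem[COZZ]{COZZ} Y. Cao, A. Okounkov, Y. Zhou, Z. Zhou, \emph{Shifted quantum groups via critical stable envelopes}, arXiv:2601.01518.
\bibitem[CTZ]{CTZ} Y. Cao, Y. Toda, G. Zhao, \emph{K-theoretic pullbacks for Lagrangians on derived critical loci}, arXiv:2503.06025.
\bibitem[CG]{CG} N. Chriss, V. Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.
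\bibitem[D]{D} B. Davison, \emph{The critical CoHA of a quiver with potential}, Q. J. Math. 68 (2017).
\bibitem[DM]{DM} B. Davison, S. Meinhardt, \emph{Cohomological Donaldson--Thomas theory of a quiver with potential, and quantum enveloping algebras}, Invent. Math. 221 (2020).
\bibitem[DT]{DT} Y. Doi, M. Takeuchi, \emph{Multiplication alteration by two-cocycles}, Comm. Algebra 22 (1994).
\bibitem[EP]{EP} A. Efimov, L. Positselski, \emph{Coherent analogues of matrix factorizations and relative singularity categories}, Algebra Number Theory 9 (2015).
\bibitem[F]{F} H. Franzen, \emph{On cohomology rings of non-commutative Hilbert schemes and CoHa-modules}, Math. Res. Lett. 23 (2016).
\bibitem[H]{H} Y. Hirano, \emph{Derived Kn\"orrer periodicity and Orlov's theorem for gauged Landau--Ginzburg models}, Compos. Math. 153 (2017).
\bibitem[JKL]{JKL} S. Jindal, S. Kaubrys, A. Latyntsev, \emph{Critical CoHAs, vertex coalgebras and deformed Drinfeld coproducts}, arXiv:2603.21707.
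\bibitem[KS]{KS} M. Kontsevich, Y. Soibelman, \emph{Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants}, Commun. Number Theory Phys. 5 (2011).
\bibitem[LMS]{LMS} L. G. Lewis, J. P. May, M. Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, 1986.
\bibitem[L]{L} H. Liu, \emph{Multiplicative vertex algebras and quantum loop algebras}, arXiv:2210.04773.
\bibitem[Mc]{Mc} J. McLeod, \emph{The Kunneth formula in equivariant K-theory}, in Lecture Notes in Math. 741, 1979.
\bibitem[MR]{MR} S. Meinhardt, M. Reineke, \emph{Donaldson--Thomas invariants versus intersection cohomology of quiver moduli}, J. Reine Angew. Math. 754 (2019).
\bibitem[N1]{N1} A. Negu\c t, \emph{Shuffle algebras for quivers and wheel conditions}, arXiv:2108.08779.
\bibitem[N2]{N2} A. Negu\c t, \emph{Quantum loop groups for arbitrary quivers}, arXiv:2209.09089.
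\bibitem[P1]{P1} T. P\u adurariu, \emph{Categorical and K-theoretic Hall algebras for quivers with potential}, arXiv:2107.13642.
\bibitem[P2]{P2} T. P\u adurariu, \emph{K-theoretic Hall algebras of quivers with potential as Hopf algebras}, arXiv:2106.05169.
\bibitem[PT]{PT} T. P\u adurariu, Y. Toda, \emph{Topological K-theory of quasi-BPS categories of symmetric quivers with potential}, arXiv:2309.08432.
\bibitem[PS]{PS} D. H. Park, D. Y. Suh, \emph{Semialgebraic $G$ CW complex structure of semialgebraic $G$ spaces}, J. Korean Math. Soc. 35 (1998).
\bibitem[S]{S} J. Sch\"urmann, \emph{Topology of singular spaces and constructible sheaves}, Birkh\"auser, 2003.
\bibitem[SV]{SV} \v S. \v Spenko, M. Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. 210 (2017).
\bibitem[T1]{T1} R. Thomason, \emph{Equivariant algebraic vs. topological K-homology Atiyah--Segal-style}, Duke Math. J. 56 (1988).
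\bibitem[T2]{T2} R. Thomason, \emph{The classification of triangulated subcategories}, Compos. Math. 105 (1997).
\bibitem[VV]{VV} M. Varagnolo, E. Vasserot, \emph{Quantum loop groups and critical convolution algebras}, arXiv:2302.01418.
\bibitem[ZZ]{ZZ} Y. Zhou, T. Zhu, \emph{The K\"unneth formula for preprojective stacks and integral slope factorization for the twisted Hall product}, arXiv:2612.13185.
\bibitem[Z]{Z} T. Zhu, \emph{Maulik--Okounkov quantum loop groups and Drinfeld double of preprojective K-theoretic Hall algebras}, arXiv:2511.02161.
\end{thebibliography}

\end{document}
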